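\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Sifting the Suspects: Primes and Buchstab's Law in a Quantum Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In this Letter we determine which integers occupy the ground state of the quantum ladder of Mussardo, Trombettoni and Zhang, whose $N$ legs store square-free numbers. We prove that the Slater determinant of the first $N$ primes is the ground state only for magnetic fields $h=O(1/(N^2\log N))$, so that it does not survive the thermodynamic limit. A prime phase nevertheless exists at finite couplings independent of $N$: once the coprimality repulsion $\lambda$ exceeds a constant times $\log(2+1/h)$, the ground state is a coherent superposition of the first primes and contains no composite number at all. At weak coupling the ladder performs the sieve of Eratosthenes. For $\lambda=h^\gamma$ and $h\to0$, the fraction of legs holding a prime in the thermodynamic limit is $1$ for $\gamma\le3/4$ and $0$ for $\gamma\ge1$, and in between it is given exactly by Buchstab's function.
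\end{abstract}

\maketitle

\noindent{\bf Introduction}. The purpose of this Letter is to show that a quantum many-body system can carry out the sieve of Eratosthenes by minimizing its energy. Strike out from the integers up to $x$ all those with a prime factor at most $x^{1/u}$, where $u>1$. For $u\le2$ only primes are left, apart from $1$, while for $u>2$ some composite numbers survive too. Buchstab \cite{Buchstab,Tenenbaum} found that the number of survivors is asymptotic to $u\,\omega(u)\,x/\log x$, where $\omega$ is the continuous solution of
\begin{equation}
u\,\omega(u)=1\quad(1\le u\le2),\qquad (u\,\omega(u))'=\omega(u-1)\quad(u>2).
\end{equation}
The primes are therefore a fraction $1/(u\,\omega(u))$ of the survivors.

Primes have entered quantum physics through energy levels \cite{Julia,GM}, through states of qubit registers \cite{LS,Relatives} and through interactions that test coprimality \cite{Coprime}. Our starting point is the ladder of Mussardo, Trombettoni and Zhang \cite{MTZ}, in which each of $N$ legs encodes a square-free integer. These authors argued that, for an infinite coprimality repulsion and a field vanishing as $1/\log N$, the ground state is the Slater determinant of the first $N$ primes. We know of no later analysis of this ``prime-number phase''.

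Below we find, up to constant factors, the region in which that determinant is the ground state. It is much smaller than proposed. We then prove that a phase made only of primes exists for all $N$ at fixed, finite couplings. Finally we compute the fraction of primes throughout the weak-coupling crossover into this phase. Complete proofs are in the Supplementary Material.

\vspace{1mm}
\noindent{\bf Degrees of freedom}. A hard-core boson at height $a$ of a leg stands for the $a$th prime $p_a$. The state of leg $i$ is thus a square-free integer $n_i\in\{2,3,5,6,7,10,\dots\}$, which we call its {\em label}. We write $q(n)$ for the least prime factor of $n$, and $F(n)$ for the number of its prime factors, i.e.\ the number of bosons on the leg. Up to a constant, the Hamiltonian of \cite{MTZ} is
\begin{equation}
H=T+\lambda C+hV,\qquad
T=\sum_{i=1}^{N-1}(1+P_i),\quad C=\sum_{i=1}^{N-1}C_i,\quad V=\sum_{i=1}^N\log n_i,
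\label{H}
\end{equation}
with $h>0$ and $\lambda\ge0$. Here $P_i$ exchanges the labels of legs $i$ and $i+1$, and $C_i$ counts their common prime factors. We take open boundary conditions and omit the hopping $\nu$ along the legs, which is also dropped in the energy of the prime phase given in \cite{MTZ}. We return to both points later.

All three terms are non-negative, and they conserve the number of copies of each label. This splits the Hilbert space into finite-dimensional {\em sectors}. We denote the ground state energy by $E_0$. Any state defines the distribution of the label on a randomly chosen leg, and the fraction of legs with $k$ bosons:
\begin{equation}
\rho(n)=\frac1N\sum_{i=1}^N{\rm Prob}(n_i=n),\qquad f_k=\sum_{F(n)=k}\rho(n).
\end{equation}
In particular $f_1$ is the fraction of legs that hold a prime.

The field favors small labels, whereas $T$ favors many different ones. According to Sutherland's Bethe ansatz \cite{Sutherland}, $j$ equally populated species cost an exchange energy of order $j^{-2}$ per leg. Comparing this with $h$ suggests the scale
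\begin{equation}
K=\min\{N,\lceil h^{-1/2}\rceil\},
\end{equation}
which governs everything that follows. The proofs do not use the Bethe ansatz.

\vspace{1mm}
\noindent{\bf Ground states made of primes}. Let $\Psi_N$ be the Slater determinant of $p_1,\dots,p_N$.

\textbullet\ {\em Result I: the window of the Slater determinant}. Let $N\ge4$. The state $\Psi_N$ is the unique ground state if
\begin{equation}
h\log\frac{p_N}{2}<\frac12\min\Big\{\frac\lambda N,\frac1{N^2}\Big\}.
\label{suff}
\end{equation}
Conversely, if $\Psi_N$ is a ground state, then
\begin{equation}
h\log\frac{p_N}{6}\le\frac{4\lambda}{N}\qquad\text{and}\qquad h\log\frac{p_N}{2}\le\frac{12}{N(N-1)}.
\label{nec}
\end{equation}

The critical field is therefore of exact order $\min\{\lambda/N,N^{-2}\}/\log N$. The second bound in (\ref{nec}) holds however large $\lambda$ is. The scaling $h\simeq\tilde h/\log N$ of \cite{MTZ} violates it by a factor of order $N^2$: it pays to replace $p_N$ by a second copy of $2$, and the two copies can avoid each other at a cost $O(N^{-2})$. So the determinant is lost when $N\to\infty$ at fixed $h$. The primes, however, are not.

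\textbullet\ {\em Result II: a prime phase for every $N$}. For all values of the parameters, the labels present in a ground state are $O(K\log^2 2K)$. Moreover, there are absolute constants $c,c',c''>0$ such that for
\begin{equation}
\lambda\ge c\log 2K
\label{pure}
\end{equation}
no ground state contains a composite label. The ground space is then spanned by vectors
\begin{equation}
\sum_{\bf n}(-1)^{{\rm inv}({\bf n})}A({\bf n})\,|n_1,\dots,n_N\rangle,\qquad A({\bf n})>0.
\label{coherent}
\end{equation}
In each of them, the sum runs over all arrangements of one sector, and ${\rm inv}({\bf n})$ counts the pairs $i<j$ with $n_i>n_j$. The sector consists of exactly the first $k_0$ primes, with non-increasing multiplicities, and
\begin{equation}
c'K\le k_0\le c''K,\qquad \av T=O(hN).
\end{equation}

Since $K\le\lceil h^{-1/2}\rceil$, one finite $\lambda$ satisfies (\ref{pure}) for all $N$. The state (\ref{coherent}) reduces to $\Psi_N$ in the window (\ref{suff}). For $N\to\infty$ it is built on a ``Fermi sea'' of order $h^{-1/2}$ primes, and two neighboring legs are antisymmetric with average probability $1-O(h)$.

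\vspace{1mm}
\noindent{\bf Phases of the system at weak coupling}. What happens below (\ref{pure})? The following picture guides the proof. A label divisible by $p$ meets another multiple of $p$ with probability about $1/p$, so it pays an energy $\lambda/p$. This should be compared with $h$, the gain from choosing a label smaller by a constant factor. The repulsion should thus remove the multiples of the primes below $\lambda/h$ from a pool of labels of size about $K$.

To state the result, set $v_1(u)=1$ and, for $k\ge2$,
\begin{equation}
v_k(u)=0\quad(u\le k),\qquad v_k(u)=\int_k^u\frac{v_{k-1}(s-1)}{s-1}\,ds\quad(u>k).
\end{equation}
These functions count the survivors of the sieve that have $k$ prime factors \cite{Alladi}. Their sum $B(u)=\sum_kv_k(u)$ equals $1$ for $0\le u\le2$, and equals $u\,\omega(u)$ for $u\ge1$.

\textbullet\ {\em Result III: the sieve law}. Take any sequence of parameters $(N,h,\lambda)$ along which
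\begin{equation}
K\to\infty,\qquad\frac{\log(\lambda/h)}{\log K}\to\frac1u,\qquad0\le u<\infty,
\end{equation}
where $1/0=\infty$. Then in every ground state, and for every $k\ge1$,
\begin{equation}
\boxed{\;f_k\longrightarrow\frac{v_k(u)}{B(u)}\;}
\label{law}
\end{equation}
If instead $K\to\infty$ and $\lambda/h\le K^{o(1)}$, then $f_1\to0$. When $\lambda\le\sqrt K$, these conclusions hold for all states, pure or mixed, of energy $E_0+o(hN)$.

No relation between $N$ and $h$ is assumed. In particular, we may send $N\to\infty$ first and then $h\to0$ with $\lambda=h^\gamma$. For $\gamma<1$ this gives $u=1/(2-2\gamma)$, and hence
\begin{equation}
f_1\longrightarrow
\begin{cases}
1,&\gamma\le3/4,\\
1/(u\,\omega(u)),&3/4<\gamma<1,\\
0,&\gamma\ge1.
\end{cases}
\label{diagram}
\end{equation}
For $3/4\le\gamma\le5/6$ the limit is simply $[1+\log\frac{2\gamma-1}{2-2\gamma}]^{-1}$. Thus a repulsion as weak as $h^{3/4}$ already puts a prime on almost every leg, and the exponent $3/4$ is sharp. As the repulsion is lowered further, legs with $k$ bosons acquire a positive density at $\gamma_k=1-1/(2k)$. These thresholds form an infinite sequence accumulating at $\gamma=1$.

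An exact law can be derived without solving the chain because $T$ does not see the names of the labels. We rename the labels of a given state and compare energies. The exchange energy cancels in the comparison, and what remains is a counting problem.

The last sentence of Result III also makes the law stable. For $\lambda\le\sqrt K$ it holds with periodic boundary conditions if $(1+\lambda)\log K=o(hN)$. It also holds with the leg hopping $\nu/|a-b|$ of \cite{MTZ} on legs of length $\Lambda\ge K^2$, provided $\nu\log\Lambda\log K=o(h)$.

\vspace{1mm}
\noindent{\bf Conclusions}. The prime phase of the ladder needs neither an infinite repulsion nor a field tuned to the size of the system. Its thermodynamic form is the state (\ref{coherent}), and it is approached through a crossover that reproduces the sieve of Eratosthenes quantitatively. We have not determined the sharp constants in Results I and II. Nor do we know the smallest $\lambda$ for which composite labels are strictly absent: as $h\to0$ in the thermodynamic limit, our results place it between $h^{3/4+o(1)}$ and $O(\log(1/h))$.

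\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{1}
\begin{center}{\Large\bf Supplementary Material}\end{center}

We write $\E$ for the average with respect to $\rho$, and $\log_+x=\max\{0,\log x\}$. We freely use $F(n)\le\log_2n$ and Chebyshev's bounds $p_a\asymp a\log 2a$. Ground states exist because the sectors are finite-dimensional and $H\ge hV$.

\section{The energy of repeated labels}

We first prove a local exclusion inequality, in the spirit of Dyson and Lenard \cite{DL} and of its version for repulsive bosons by Lundholm and Solovej \cite{LuSo}. For the permutation term alone, related linear bounds on general graphs are given by Alon \cite{Alon}.

Divide the labels into classes in any way, and let $\Pi_i$ project on the configurations where $n_i$ and $n_{i+1}$ are in the same class. For an interval $I$ of $\ell$ legs, let $D_I$ be $\ell$ minus the number of classes present in $I$. Let $T_I,C_I,\Pi_I$ be the sums over the bonds inside $I$. Then
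\begin{equation}
D_I\le2(\ell-1)(\Pi_I+\ell\,T_I).
\label{excl}
\end{equation}

To see this, number the legs of $I$ from $1$ to $\ell$. Let $G_x$ project on the event that the class of $n_x$ occurs again in $I$ to the right of $x$. Then $D_I=\sum_xG_x$ and $G_\ell=0$. The projector $R_x=G_x-\Pi_x$ obeys $P_xR_xP_x\le G_{x+1}$. For a vector $\psi$, put $t_x=\|(1+P_x)\psi\|$, so that $t_x^2=2\av{1+P_x}$. Writing $\psi=(1+P_x)\psi-P_x\psi$ gives $\|R_x\psi\|\le t_x+\|G_{x+1}\psi\|$, and therefore
\[
\|G_x\psi\|^2\le\av{\Pi_x}+(\|G_{x+1}\psi\|+t_x)^2.
\]
By downward induction and the triangle inequality in $\mathbb R^2$,
\[
\|G_x\psi\|\le\Big(\sum_{j=x}^{\ell-1}\av{\Pi_j}\Big)^{1/2}+\sum_{j=x}^{\ell-1}t_j .
\]
Hence $\av{G_x}\le2\av{\Pi_I}+4(\ell-x)\av{T_I}$. Summing over $x<\ell$ proves (\ref{excl}).

We use two choices of classes. If labels are classified by $q(n)$, then $\Pi_i\le C_i$ and
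\begin{equation}
D_I\le2\ell\,C_I+2\ell^2T_I.
\label{exclq}
\end{equation}
If each label is its own class, then $\Pi_i\le(1+P_i)/2$ and $D_I\le2\ell^2T_I$.

Now take an integer $1\le\ell\le N$ and cut the ladder into at most $2N/\ell$ intervals of length at most $\ell$. In each interval, $j$ given classes occupy at most $j+D_I$ legs. So in every state
\begin{align}
\rho(\mathcal A)&\le\frac{2j}\ell+\frac{2\ell^2\av T}N\qquad\text{for any set $\mathcal A$ of at most $j$ labels},\label{few}\\
\rho\{n:q(n)\le y\}&\le\frac{2y}\ell+\frac{2\ell\av C+2\ell^2\av T}N.\label{small}
\end{align}

\section{The window of the Slater determinant}

Let $\theta=\sum_{a\le N}\log p_a$, so that $H\Psi_N=h\theta\,\Psi_N$. Apply (\ref{exclq}) to the whole ladder. It gives $T+\lambda C\ge\kappa D$, where $\kappa$ is the right side of (\ref{suff}). A configuration has $N-D$ distinct least prime factors, so $V\ge\theta-D\log(p_N/2)$. Thus
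\[
H-h\theta\ge\big(\kappa-h\log(p_N/2)\big)D.
\]
Under (\ref{suff}) a ground state therefore has $D=0$. Then $V\ge\theta$, which forces $V=\theta$ and $\av T=0$. The state is totally antisymmetric in the first $N$ primes, so it is $\Psi_N$.

For the converse we use two trial states. The first is the Slater determinant of $p_1,\dots,p_{N-1},6$. It has $T=0$ and $V=\theta-\log(p_N/6)$. The label $6$ is adjacent to each of $2$ and $3$ with probability $2/N$, so $\av C=4/N$. This proves the first bound in (\ref{nec}).

Next, let $|x,y\rangle$ have the label $2$ on legs $x<y$, and the normalized Slater determinant of $p_2,\dots,p_{N-1}$ on the other legs, read from left to right. Put
\[
\chi=\sum_{x<y}(-1)^{x+y}g(x,y)|x,y\rangle,\qquad g(x,y)=y-x-1.
\]
The two $2$'s are never adjacent, so $C\chi=0$, while $V=\theta-\log(p_N/2)$. The form $\langle\chi|T|\chi\rangle$ is the sum of the squared increments of $g$ over the unordered pairs of positions related by one step of a $2$. There are $(N-1)(N-2)$ such pairs, and each contributes $1$. Since
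\[
\|\chi\|^2=\sum_{j=0}^{N-2}(N-1-j)j^2=\frac{N(N-1)^2(N-2)}{12},
\]
the second bound follows. This proves Result I.

\section{An upper bound on the ground state energy}

We claim that, for every $\lambda$,
\begin{equation}
E_0\le hN\,(3+\log p_{6K+3}).
\label{upper}
\end{equation}
For $K=N$ use $\Psi_N$. For $K<N$ we have $K^{-2}\le h$, and we build a slowly twisted state in which Slater determinants overlap.

Give each leg $x$ an auxiliary color $c_x\in\{0,1,2,\dots\}$. Call a coloring admissible if $|x-c_xK|\le K$ for all $x$. Color $j$ then occurs $m_j\le2K+1$ times. Split the primes $p_a$ into three families according to $a$ mod $3$. Let $S_j$ be the normalized Slater determinant of the first $m_j$ primes in the family $j$ mod $3$. Define
\[
|c\rangle\!\rangle={\rm sgn}(\pi)\,\pi\,(S_0\otimes S_1\otimes\cdots),
\]
where $\pi$ is any permutation of the legs that carries the sorted coloring to $c$. By antisymmetry the choice of $\pi$ is immaterial. Moreover $P_i|c\rangle\!\rangle=-|c'\rangle\!\rangle$, where $c'$ is $c$ with $c_i$ and $c_{i+1}$ exchanged. Admissible colorings give orthonormal vectors, because the family of the prime on leg $x$ determines $c_x$.

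For $x=jK+s$ with $0\le s<K$, define the unit vector in color space
\[
z_x=\cos\frac{\pi s}{2K}\,e_j+\sin\frac{\pi s}{2K}\,e_{j+1},
\]
and take the trial state $\sum_c\prod_xz_x(c_x)|c\rangle\!\rangle$. The colorings that occur are admissible, and they remain so after one exchange. Hence
\[
\av{1+P_i}=1-(z_i\cdot z_{i+1})^2=\sin^2\frac\pi{2K}\le3h.
\]
Neighboring colors differ by at most $1$, so neighboring legs hold different primes and $\av C=0$. All labels are at most $p_{6K+3}$. This proves (\ref{upper}).

\section{Replacing one label by a prime}

Let $\psi$ be a normalized ground state lying in one sector. Let $F_*$ be the largest value of $F$ among its labels, and put $M=4KF_*$. Choose a label $n$ of the sector and tag one of its copies, say the $\mu$th from the left. Let $W$ be the sum of the $C_i$ on the bonds that touch the tagged leg. We prove that
\begin{equation}
n\le e^6p_M,\qquad\lambda\av W\le h\,(6+2\log p_M).
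\label{tag}
\end{equation}

For each prime $r\le p_M$, let $d_r$ be the distance from the tagged leg to the nearest other leg whose label is divisible by $r$, with $d_r=\infty$ if there is none. If $K<N$, set $g_r=\min\{1,(d_r-1)/K\}$. If $K=N$, set $g_r=1$ when $d_r=\infty$ and $g_r=0$ otherwise. In both cases $g_r=0$ when $d_r=1$. Also $g_r=1$ unless $r$ divides one of at most $2K$ labels. So in every configuration
\begin{equation}
M/2\le\sum_rg_r^2\le M.
\label{half}
\end{equation}

For $K=N$ the function $g_r$ is constant on the sector. For $K<N$ it changes by at most $1/K$ under an exchange. It can change only if the exchange moves the tagged leg, or the nearest multiple of $r$ on either side of it, which leaves at most six bonds. The standard localization identity (cf.\ \cite{Feynman}) then gives, in both cases,
\begin{equation}
\langle g_r\psi|H-E_0|g_r\psi\rangle=-\frac12\sum_{{\bf n}\ne{\bf n}'}H_{{\bf n}{\bf n}'}\big(g_r({\bf n})-g_r({\bf n}')\big)^2\,\overline{\psi({\bf n})}\,\psi({\bf n}')\le3h.
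\label{loc}
\end{equation}
Here we used $2|\psi({\bf n})\psi({\bf n}')|\le|\psi({\bf n})|^2+|\psi({\bf n}')|^2$, and $K^{-2}\le h$ for $K<N$.

Let $\mathcal A_j$ be the set of configurations with $d_r>1$ and with exactly $j$ multiples of $r$ to the left of the tagged leg. No exchange connects two different sets $\mathcal A_j$. So the left side of (\ref{loc}) is a sum over the restrictions of $g_r\psi$ to these sets. In each restriction, overwrite the tagged label by $r$. This has the following effects.
\begin{enumerate}
\item The map is injective on $\mathcal A_j$, since the tagged leg becomes the $(j+1)$th multiple of $r$ from the left.
\item Two distinct configurations of $\mathcal A_j$ differ by an exchange if and only if their images do. The only new exchange would be that of the tagged $r$ with a neighboring $n$. It leaves the image of $\mathcal A_j$, where exactly $\mu-1$ copies of $n$ lie to the left of the tag. So the off-diagonal part of $T$ has the same expectation.
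\item No equal neighbors are created, so the diagonal part of $T$ does not increase.
\item $C$ decreases by $W$, and $V$ changes by $\log(r/n)$.
\end{enumerate}
Each new vector has energy at least $E_0$ times its squared norm. Hence
\[
0\le3h+\big\langle g_r^2\,[\,h\log(p_M/n)-\lambda W\,]\big\rangle.
\]
Summing over $r$ and using (\ref{half}) gives both parts of (\ref{tag}).

Apply the first part to the largest label $n_*$. It gives $n_*=O\big(K\log n_*\,\log(2K\log n_*)\big)$. If $n_*\ge K^2$ this forces $n_*=O(1)$, and otherwise $\log n_*\le2\log K$. In either case
\begin{equation}
n_*=O(K\log^22K),\qquad\log p_M=O(\log2K).
\label{cutoff}
\end{equation}

\section{The absence of composite labels}

Let the sector of $\psi$ contain $N_c$ composite labels, counted with multiplicity. We now replace every label by its least prime factor.

A configuration ${\bf n}$ is determined by ${\bf q}=(q(n_1),\dots,q(n_N))$ together with a record $w$. The record lists, for each prime $p$, the labels with $q(n)=p$ in their order from left to right. Define vectors on the prime configurations by $\psi_w({\bf q})=\psi({\bf n})$, and by zero if no such ${\bf n}$ exists. Then $\sum_w\|\psi_w\|^2=1$, so $\sum_w\langle\psi_w|H|\psi_w\rangle\ge E_0$.

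We compare this sum with $\av H=E_0$ bond by bond. An exchange of labels with different least prime factors preserves $w$, so its contribution is unchanged. A bond with two equal primes also contributes as before. On the remaining bonds the two labels have the same least prime factor and at least one of them is composite. There the contribution of $P_i$ rises by at most $2$ times the probability of this event. Summed over the bonds, these probabilities are at most the sum of $\av W$ over the $N_c$ composite copies. Finally, $C$ does not increase, and $V$ decreases by at least $N_c\log3$. By (\ref{tag}),
\[
hN_c\log3\le\frac{2hN_c}{\lambda}\,(6+2\log p_M).
\]
By (\ref{cutoff}), this forces $N_c=0$ under (\ref{pure}), for a large enough absolute constant $c$.

On prime configurations, $T+\lambda C$ is invariant under renaming the primes. If a smaller prime had a smaller multiplicity than a larger one, interchanging their names would lower $V$. So the multiplicities are non-increasing, and the primes present are $p_1,\dots,p_{k_0}$. Since now $F_*=1$, eq.~(\ref{tag}) gives $p_{k_0}\le e^6p_{4K}$, that is, $k_0=O(K)$.

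Conjugation by $(-1)^{{\rm inv}({\bf n})}$ makes all off-diagonal entries of $H$ non-positive, and the exchanges connect the sector. The Perron--Frobenius theorem then gives (\ref{coherent}). This is the one-dimensional sign argument of Lieb and Mattis \cite{LM}.

It remains to bound $k_0$ from below and $\tau=\av T/N$ from above. The case $K=1$ is trivial, because then $h\ge1$ (we take $N\ge2$). So let $K\ge2$, in which case $hK^2\le4$. Write the label as $p_a$, and put $J=\min\{N,\tau^{-1/2}\}$. For an integer $j\le J$, eq.~(\ref{few}) with $\ell=\lfloor j^{1/3}J^{2/3}\rfloor$ gives
\begin{equation}
\rho\{a\le j\}\le6\,(j/J)^{2/3}.
\label{tail}
\end{equation}
For $j>J$ this bound is trivial. It follows that $\E\log_+(J/a)\le9$.

Chebyshev's bounds give $\log(p_{6K+3}/p_a)\le2\log_+(K/a)+O(1)$. Hence (\ref{upper}) implies
\[
\tau/h\le3+\E\log(p_{6K+3}/p_a)\le2\log_+(K/J)+O(1).
\]
If $J<K$, then $\tau=J^{-2}$ and the left side is at least $(K/J)^2/4$. Thus in all cases $K/J=O(1)$ and $\tau=O(h)$. Taking $j=k_0$ in (\ref{tail}) gives $k_0\ge6^{-3/2}J\ge c'K$. This completes the proof of Result II.

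\section{The sieve law}

\noindent{\bf Arithmetic input}. Let $\Phi_k(x,y)$ count the labels $n\le x$ with $F(n)=k$ and $q(n)>y$. Then $\Phi_1(x,y)=\pi(x)-\pi(y)$ for $x\ge y$. For $k\ge2$ and $x\to\infty$,
\begin{equation}
\Phi_k(x,y)=\Big[v_k\Big(\frac{\log x}{\log y}\Big)+o(1)\Big]\frac x{\log x},
\label{count}
\end{equation}
uniformly when $\log x/\log y$ is bounded. This is classical \cite{Alladi}. It follows by induction from the prime number theorem and the identity $\Phi_k(x,y)=\sum_{y<p\le x^{1/k}}\Phi_{k-1}(x/p,p)$. The $v_k$ are Lipschitz on bounded intervals. We also use the sieve upper bound \cite{Tenenbaum}
\begin{equation}
\sum_{k\ge1}\Phi_k(x,y)=O(x/\log y)\qquad(x>0,\ y\ge2).
\label{sieve}
\end{equation}

For $\lambda>\sqrt K$ and large $K$, Result II gives $f_1=1$. This agrees with (\ref{law}), because then $\lambda/h\ge K^{5/2}/4$ and $u<2$. So assume $\lambda\le\sqrt K$, and consider any state of energy $E_0+o(hN)$. Write $L=\log K$ and $B=B(u)$. We fix a small $\epsilon>0$. The symbol $o(1)$ refers to $K\to\infty$ at fixed $\epsilon$, and the constants in $O(\epsilon)$ depend only on $u$. Recall that $hK^2\le4$.

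\vspace{1mm}
\noindent{\bf Step 1: the size of the labels}. By (\ref{upper}), for large $K$,
\begin{equation}
\av T\le2hNL,\qquad\lambda\av C\le2hNL,\qquad\E\log n\le(1+o(1))L.
\label{apriori}
\end{equation}
Put $m=\lfloor K^{1-2\epsilon}\rfloor$. Then (\ref{few}) with $\ell=\lfloor K^{1-\epsilon}\rfloor$ shows that
\begin{equation}
\text{any set of at most $m$ labels has probability }O(K^{-\epsilon}).
\label{spread}
\end{equation}
Rank the labels with $\rho(n)>0$ in order of non-increasing $\rho(n)$, and let $a=a(n)$ be the rank. By rearrangement,
\begin{equation}
\E\log a\le\E\log b\qquad\text{for every injective map $b$ from labels to positive integers}.
\label{rearr}
\end{equation}
In particular $\E\log a\le\E\log n$. So the non-negative variables $(\log n)/L$ and $(\log a)/L$ both have mean at most $1+o(1)$. By (\ref{spread}), both exceed $1-2\epsilon$ with probability $1-o(1)$. Since $\epsilon$ is arbitrary,
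\begin{equation}
\E\Big|\frac{\log n}L-1\Big|\to0,\qquad\E\Big|\frac{\log a}L-1\Big|\to0.
\label{size}
\end{equation}

\vspace{1mm}
\noindent{\bf Step 2: a sifted trial state}. Put $y_+=K^{4\epsilon}\lambda/h$. Let $\mathcal R=\{r_1<r_2<\cdots\}$ consist of the primes above $\sqrt K$ and the composite labels $n\le K^{1+\epsilon}$ with $q(n)>y_+$. On all legs, rename the label of rank $a$ as $r_a$. Then cut $\mathcal R$ into groups of $m$ consecutive elements. Apply an independent Haar-random unitary to the span of each group, the same on every leg, and average. Neither operation changes $\av T$, and the label of rank $a$ ends up at most $r_{a+m}$.

We now bound the coprimality energy of the new state. Every element of $\mathcal R$ has $O(L)$ prime factors.

{\em Equal labels}. When two legs are in the same group, their averaged state is a combination of the symmetric and antisymmetric projectors \cite{Werner}. The symmetric subspace has dimension $m(m+1)/2$, and it contains the $m$ states with equal labels. The total symmetric weight on bond $i$ is at most $\av{1+P_i}/2$. So ${\rm Prob}(n_i=n_{i+1})\le\av{1+P_i}/(m+1)$.

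{\em Different labels}. Condition on $n_i$, on the group of $n_{i+1}$, and on $n_{i+1}\ne n_i$. Then $n_{i+1}$ is uniform on at least $m-1$ values. Two different elements of $\mathcal R$ can share a prime $p$ only if $p>y_+$ and both are at most $K^{1+\epsilon}$. So each prime factor of $n_i$ is shared with at most $K^{1+\epsilon}/y_+$ of these values.

By (\ref{apriori}), the new coprimality energy is therefore
\[
O(\lambda L)\Big[\frac{\av T}m+\frac{NK^{1+\epsilon}}{m\,y_+}\Big]=O\big(L^2K^{2\epsilon-1/2}+LK^{-\epsilon}\big)\,hN=o(hN).
\]
The new state has energy at least $E_0$, and the old one has energy $E_0+o(hN)$. Cancelling $\av T$ between the two, we obtain
\begin{equation}
\E\log n\le\E\log r_{a+m}+o(1).
\label{compare}
\end{equation}

For $K^{1-\epsilon}\le x\le K^{1+\epsilon}$, eq.~(\ref{count}) shows that $\mathcal R$ has $(B+O(\epsilon)+o(1))\,x/L$ elements up to $x$. Hence
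\[
r_{a+m}=(1+O(\epsilon)+o(1))\,\frac{aL}B\qquad\text{for }K^{1-\epsilon}\le a\le K^{1+\epsilon/2}.
\]
For the other ranks we use $r_{a+m}\le p_{a+2m}$. It bounds $\log(r_{a+m}/aL)$ from above by $O(L)$ when $a\le m$, and by $O(1)+(\log a)/L$ when $a>m$. By (\ref{spread}) and (\ref{size}), these ranks contribute at most $o(1)$ to the average. Thus (\ref{compare}) becomes
\begin{equation}
\E\log n\le\E\log a+\log(L/B)+O(\epsilon)+o(1).
\label{up}
\end{equation}

\vspace{1mm}
\noindent{\bf Step 3: small prime factors are sifted out}. Put $\sigma=\min\{1/u,1/2\}$ and $y_-=K^{\sigma-2\epsilon}$. Note that $v_k(1/\sigma)=v_k(u)$ for all $k$, and that $\lambda/h\ge K^{\sigma-o(1)}$. By (\ref{small}) with $\ell=\lfloor K^{\sigma-\epsilon}\rfloor$, together with (\ref{apriori}),
\begin{equation}
\rho\{n:q(n)\le y_-\}=O(K^{-\epsilon/2}).
\label{sifted}
\end{equation}

\vspace{1mm}
\noindent{\bf Step 4: the survivors are populated evenly}. Fix $k\ge1$ and $t\in[-1,1]$. Give each label the weight
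\[
\tilde n=\begin{cases}
Kn,&q(n)\le y_-,\\
e^tn,&q(n)>y_-\text{ and }F(n)=k,\\
n,&\text{otherwise}.
\end{cases}
\]
By (\ref{sifted}), $\E\log\tilde n=\E\log n+tf_k+o(1)$.

Let $b(n)$ be the rank of $n$ in order of increasing weight. It is at most the number of labels of weight at most $\tilde n$. So (\ref{sieve}) gives $b(n)=O(\tilde n/L)$ for all $n$. If $q(n)>y_-$ and $K^{1-\epsilon}\le n\le K^{1+\epsilon}$, then (\ref{count}) gives the sharper bound
\[
b(n)\le(B_t+O(\epsilon)+o(1))\,\tilde n/L,\qquad B_t=B+(e^{-t}-1)\,v_k(u).
\]
By (\ref{size}) and (\ref{sifted}), these labels have total probability $1-o(1)$. Hence (\ref{rearr}) yields
\begin{equation}
\E\log a\le\E\log n+tf_k+\log(B_t/L)+O(\epsilon)+o(1).
\label{down}
\end{equation}
Add (\ref{up}) and (\ref{down}), and let first $K\to\infty$ and then $\epsilon\to0$. Every limit point of $f_k$ satisfies
\[
tf_k\ge-\log(B_t/B)=t\,v_k(u)/B+O(t^2).
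\]
Letting $t\to0$ from both sides proves (\ref{law}).

\vspace{1mm}
\noindent{\bf The case $\lambda/h\le K^{o(1)}$}. Step 1 is unchanged. Fix $U>2$ and $\epsilon<1/(4U)$, and define $\mathcal R$ with $y_+=K^{1/U}$. This time we rank, rename and randomize only the labels that already lie in $\mathcal R$. Their ranks are no larger than in Step 1, and (\ref{spread}) still applies, so the tail estimates of Step 2 remain valid.

Bonds with both labels outside $\mathcal R$ keep their coprimality energy. Bonds with both labels inside cost $o(hN)$ in total, as in Step 2. For the mixed bonds, note that any prime divides at most $1+K^{1+\epsilon}/y_+$ elements of $\mathcal R$, and that $\E F=O(L)$. So these bonds cost $O(\lambda NLK^{3\epsilon-1/U})=o(hN)$.

Therefore (\ref{up}) holds with $B=B(U)$ and with all averages restricted to $\mathcal R$, the constant term being multiplied by $\rho(\mathcal R)$. The same is true of (\ref{down}), with $y_-=y_+$, $k=1$ and $t=-1$. Indeed, the role of Step 3 is now played by the definition of $\mathcal R$, and the primes below $\sqrt K$ have probability $o(1)$ by (\ref{spread}). Adding the two inequalities gives
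\[
\limsup f_1\le\log\Big(1+\frac{e-1}{B(U)}\Big).
\]
Since $B(U)\ge1+\log(U-1)$ and $U$ is arbitrary, $f_1\to0$. This completes the proof of Result III.

\section{Periodic boundary conditions and leg hopping}

Closing the ladder into a ring adds the non-negative bond $1+P_N+\lambda C_N$, which annihilates $\Psi_N$. So (\ref{suff}) remains sufficient. The first bound in (\ref{nec}) holds with $4\lambda/(N-1)$ on the right. For the second, take $g=(x-1)(y-x-1)(N-y)$ in the state $\chi$. The new bond then annihilates $\chi$. Also $\langle\chi|T|\chi\rangle=O(N^6)$ and $\|\chi\|^2\asymp N^8$ for $N\ge5$. Thus $h\log(p_N/2)=O(N^{-2})$ is necessary on the ring too.

By (\ref{cutoff}), the new bond costs $O((1+\lambda)L)$ in a ground state of the open ladder. A ground state of the ring therefore has $\av H\le E_0+O((1+\lambda)L)$. Result III applies to it when $(1+\lambda)L=o(hN)$.

Finally, let the legs have length $\Lambda\ge K^2$. By (\ref{cutoff}) this does not change $E_0$ for large $K$. Let $f(a)$ annihilate the boson at height $a$ of a given leg. The hopping on that leg is $X=-\nu\sum_{a\ne b}f^\dagger(a)f(b)/|a-b|$. From
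\[
\pm\big[f^\dagger(a)f(b)+f^\dagger(b)f(a)\big]\le f^\dagger(a)f(a)+f^\dagger(b)f(b)
\]
we get $\pm X\le2\nu(1+\log\Lambda)F(n)$. The total hopping thus lies between $-\eta H$ and $\eta H$, with $\eta=3\nu(1+\log\Lambda)/h$. For $\eta\le1/2$, a ground state of the full Hamiltonian satisfies
\[
\av H\le\frac{1+\eta}{1-\eta}\,E_0=E_0+O(\eta hNL).
\]
Result III applies to it when $\eta L\to0$.

\end{document}
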